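\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\KO}{KO}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\supers}{\mathrm{ss}}
\newcommand{\h}{\mathrm{h}}
\renewcommand{\top}{\mathrm{top}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}

\theoremstyle{plain}
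\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The uniqueness of elliptic cohomology\\ from one generator and one relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the sheaf of $\E_\infty$-rings defining $\Tmf$ is unique up to homotopy. Rationally and $K(1)$-locally, this sheaf is \'etale-locally rigid over an $\E_\infty$-ring with a very small presentation. This observation replaces $K(1)$-local Goerss--Hopkins obstruction theory with a single fibre sequence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

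\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

The spectrum $\Tmf$ is obtained by taking global sections of the Goerss--Hopkins--Miller sheaf $\O^\top$ on $\M_\Ell$, the compactified moduli stack of elliptic curves. There are several constructions of such a sheaf; see \cite{Beh14}, \cite{HL16}, and, over the smooth locus $\M_\Ell^\sm$, \cite{Lur18}. To move between them, one wants to know that the sheaf is determined by the following feature, which they all share.

\begin{mydef}\label{def:ell}
A homotopy commutative ring spectrum $T$ is \emph{even periodic} if its odd homotopy groups vanish, $\pi_2T$ is an invertible $\pi_0T$-module, and $\pi_2T\otimes_{\pi_0T}\pi_nT\to\pi_{n+2}T$ is bijective for all $n$. It then has a formal group $\widehat{\G}_T=\Spf T^0(\mathbf{CP}^\infty)$. An \emph{elliptic cohomology theory} for $E\colon\Spec R\to\M_\Ell$ is an even periodic $T$ with isomorphisms $\pi_0T\cong R$ and $\widehat{\G}_T\cong\widehat{E}$. A presheaf on the small affine \'etale site \emph{defines natural elliptic cohomology theories} if its values carry such isomorphisms, compatibly with restriction.
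\end{mydef}

\begin{theoremalph}\label{tha}
Let $\M$ be $\M_\Ell$ or $\M_\Ell^\sm$. Let $\O$ be a sheaf of $\E_\infty$-rings on the small \'etale site of $\M$ which defines natural elliptic cohomology theories on the small affine \'etale site. Then there is an equivalence $\O^\top|_\M\simeq\O$ of sheaves of $\E_\infty$-rings which respects the isomorphisms of Definition~\ref{def:ell}.
\end{theoremalph}

The statement appears in \cite[Th.1.1]{Lur09} and \cite[Th.1.2]{Goe10}, and the proof in the literature is that of Davies \cite{Dav21}. His argument follows the construction in \cite{Beh14}. It uses $K(1)$-local Goerss--Hopkins obstruction theory, the Igusa tower with its $\theta$-algebra structure, the algebro-geometric description of power operations on Lubin--Tate theory, a rational formality theorem, and further discreteness results from \cite{Beh14} for the gluing.

We keep the two fracture squares, and the Goerss--Hopkins--Miller theorem at height two, but need none of the tools just listed. At heights zero and one we find a small $\E_\infty$-ring $A$ over which $\O^\top$ behaves like an \'etale algebra, so that mapping out of $\O^\top$ amounts to mapping out of $A$. Rationally, $A$ is free on $c_4$ and $c_6$. At height one, $A$ is generated by a coordinate $x$ on the ordinary locus, subject to one relation $\theta(x)=h$. We never need to know what the function $h$ is.

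Several of the ideas have precedents. The relation $\theta(x)=h$ is modelled on the presentation of $K(1)$-local $\mathrm{tmf}$ due to Hopkins \cite{Hop14} and Laures \cite{Lau04}. Behrens works relative to $K(1)$-local $\mathrm{tmf}$ to obtain discrete mapping spaces, and uses $c_4$ and $c_6$ in his rational gluing \cite{Beh14}. Determining $\theta$ by an injection into the supersingular theory is the idea behind the main lemma of \cite{Dav21}. The sparseness forced by the automorphism $-1$ at odd primes is exploited in \cite{Dav23}.

\subsection*{Outline}
In \S\ref{sec:reform} we restate Theorem~\ref{tha} as the nonemptiness of a space of maps. Two general lemmas on mapping spaces are proved in \S\ref{sec:rigid}. The proof itself is in \S\ref{sec:proof}, apart from the $K(1)$-local step, which occupies \S\ref{sec:K1}.

\subsection*{Conventions}
We work with $\infty$-categories, and $\Map$ denotes a space of $\E_\infty$-maps. The two choices of $\M$ are treated together. We write $\U$ for the site of affine schemes $U=\Spec R$ \'etale over $\M$, and $\U_N$ for the same site of a stack $N$ \'etale over $\M$. For a presheaf $X$ on $\U$ we put $X(N)=\lim_{U\in\U_N}X(U)$. The line bundle of invariant differentials is $\omega$, and the Hasse invariant is $v_1$. We use freely the basic geometry of $\M$ \cite{DR73}, and the standard facts about Landweber exact spectra and their localisations \cite{HS99}.

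For definiteness, $\O^\top$ is the sheaf of \cite{Beh14}. Besides Definition~\ref{def:ell} we use one fact about it:
\begin{enumerate}
\item[(J)] At $p=2$, the function $j^{-1}$ on the ordinary locus lifts to $\pi_0$ of the global sections of $L_{K(1)}\O^\top$.
\end{enumerate}
This holds because $L_{K(1)}\O^\top$ is constructed in \cite[\S7]{Beh14} as a presheaf of algebras over an $\E_\infty$-ring with $\pi_0=\Z_2[j^{-1}]^\wedge_2$.

\section{A reformulation}\label{sec:reform}

Fix a presheaf of $\E_\infty$-rings $\O$ on $\U$ which defines natural elliptic cohomology theories. Let $U=\Spec R$ be in $\U$, with curve $E$, and let $T$ be even periodic. A ring map from $\O^\top(U)$ or $\O(U)$ to $T$ determines a \emph{pair} $(g,\alpha)$, consisting of a ring map $g\colon R\to\pi_0T$ and an isomorphism $\alpha\colon\widehat{\G}_T\cong g^*\widehat{E}$.

\begin{mydef}
If $T$ is an even periodic $\O(U)$-algebra, a map $\O^\top(U)\to T$ is \emph{standard} if it determines the same pair as the unit $\O(U)\to T$. If $X$ is a presheaf of even periodic $\O$-algebras, let
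\[\Std_N(X)\subseteq\Map(\O^\top|_{\U_N},X|_{\U_N})\]
be the union of the components consisting of sectionwise standard maps. Put $\Std(X)=\Std_\M(X)$.
\end{mydef}

\begin{theorem}\label{main}
The space $\Std(\O)$ is nonempty.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tha} from Theorem~\ref{main}]
A standard map $\O^\top(U)\to\O(U)$ is the identity on $\pi_{2k}=\omega^{k}(U)$ for all $k$, so it is an equivalence. Restriction identifies sheaves on the small \'etale site with sheaves on $\U$, by the comparison lemma \cite[Lm.C.3]{Hoy14}.
\end{proof}

\begin{remark}
In \cite{Dav21} the theorem is also phrased as the connectedness of the space of presheaves $\O$ equipped with an isomorphism $\h\O^\top\cong\h\O$ of presheaves of homotopy commutative ring spectra. This follows too. Give $\O$ the structure of Definition~\ref{def:ell} by transport along the isomorphism. Sectionwise, a standard map and the given isomorphism agree on homotopy groups and on a complex orientation, so they induce the same map of Landweber exact homology theories. They are therefore homotopic, as there are no phantom maps between even Landweber exact spectra \cite[\S2.1]{HS99}.
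\end{remark}

For a prime $p$ and $U=\Spec R$, put
\[R^\ord=R[v_1^{-1}]^\wedge_p,\qquad R^\supers=R^\wedge_{(p,v_1)},\qquad R^\circ=R^\supers[v_1^{-1}]^\wedge_p.\]
We will use the following even periodic $\O$-algebras, all formed sectionwise.
\[
\begin{array}{l|l}
X&\pi_0X(U)\\\hline
\O_p=\O^\wedge_p & R^\wedge_p\\
\O_{K(2)}=L_{K(2)}\O & R^\supers\\
F=L_{K(1)}\O & R^\ord\\
G=L_{K(1)}L_{K(2)}\O & R^\circ\\
\O_\Q=\O\otimes\Q & R\otimes\Q\\
\O_\A=(\prod_p\O_p)\otimes\Q & (\prod_pR^\wedge_p)\otimes\Q
\end{array}
\]
In each case $\pi_{2k}X(U)=\omega^k(U)\otimes_R\pi_0X(U)$, and this group is torsion-free. The augmented \v{C}ech complex of $\pi_{2k}X$ for a cover in $\U$ is exact. In the $p$-complete cases this follows from faithfully flat descent modulo $p$, since $R\mapsto R^\supers$ takes \'etale covers to finite \'etale covers and respects fibre products. The other two cases follow as products and $-\otimes\Q$ are exact. So each $X$ is a sheaf, with a multiplicative descent spectral sequence
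\[H^s(N;\pi_tX)\Longrightarrow\pi_{t-s}X(N).\]
The same remarks apply to $\O^\top_\Q$ and to $F^\top=L_{K(1)}\O^\top$.

Whether a map to $T$ is standard can be tested after any map $T\to T'$ of even periodic algebras which is injective on $\pi_0$. This has two consequences. First, standardness is a local condition, so $N\mapsto\Std_N(X)$ is an \'etale sheaf of spaces. Second, consider the fracture squares $\O_p=F\times_G\O_{K(2)}$ and $\O=\O_\Q\times_{\O_\A}\prod_p\O_p$. As $\pi_1G$ and $\pi_1\O_\A$ vanish, $\pi_0$ of each pullback injects into the product of $\pi_0$ of its two factors. Hence
\begin{equation}\label{fracture}
\begin{aligned}
\Std(\O_p)&\simeq\Std(F)\times_{\Std(G)}\Std(\O_{K(2)}),\\
\Std(\O)&\simeq\Std(\O_\Q)\times_{\Std(\O_\A)}\textstyle\prod_p\Std(\O_p).
\end{aligned}
\end{equation}

\section{Spaces of algebra maps}\label{sec:rigid}

Let $L$ be a Bousfield localisation. If $T$ is $L$-local, we identify maps $\O^\top(U)\to T$ with maps $L\O^\top(U)\to T$, and use the word standard for both.

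\begin{lemma}\label{end}
Let $X$ be a presheaf of $L$-local even periodic $\O$-algebras, and let $A\to(L\O^\top)(N)$ and $a\colon A\to X(N)$ be maps of $\E_\infty$-rings. Suppose that for every $V\to U$ in $\U_N$, the space of standard $A$-algebra maps $L\O^\top(U)\to X(V)$ is contractible. Then the fibre of $\Std_N(X)\to\Map(A,X(N))$ over $a$ is contractible.
\end{lemma}

\begin{proof}
The fibre is the space of standard natural transformations $L\O^\top\to X$ of presheaves of $A$-algebras on $\U_N$. The space of all natural transformations is the limit of the spaces $\Map_A(L\O^\top(U),X(V))$ over the twisted arrow category of $\U_N$ \cite[Pr.5.1]{GHN17}. By the naturality in Definition~\ref{def:ell}, the standard maps form a subdiagram, and its limit is our fibre. A limit of contractible spaces is contractible.
\end{proof}

We will verify this hypothesis using \emph{\'etale rigidity} \cite[Th.7.5.0.6, Cor.7.5.4.6]{Lur17}. It says that for an $\E_\infty$-ring $T$, every \'etale $\pi_0T$-algebra is realised by an $\E_\infty$-$T$-algebra $C$ with $\pi_*C=\pi_0C\otimes_{\pi_0T}\pi_*T$, and that for any such $C$ and any $T$-algebra $C'$ we have
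\[\Map_T(C,C')\simeq\Hom_{\pi_0T}(\pi_0C,\pi_0C').\]
Here is a $p$-complete variant.

\begin{lemma}\label{indetale}
Let $T\to C$ be a map of $p$-complete even periodic $\E_\infty$-rings with $p$-torsion-free homotopy groups. Suppose $\pi_0C/p$ is a sequential colimit of \'etale $\pi_0T/p$-algebras $B_i$. Then $\Map_T(C,T)\simeq\Hom_{\pi_0T}(\pi_0C,\pi_0T)$.
\end{lemma}

\begin{proof}
Lift $B_i$ to an \'etale $\pi_0T$-algebra, realise this as a $T$-algebra, and let $C_i$ be its $p$-completion. Let $C'$ be any $p$-complete $T$-algebra with $p$-torsion-free homotopy. By \'etale rigidity and Hensel's lemma,
\[\Map_T(C_i,C')\simeq\Hom_{\pi_0T}(\pi_0C_i,\pi_0C')\cong\Hom_{\pi_0T/p}(B_i,\pi_0C'/p).\]
So the diagram $B_1\to B_2\to\dots\to\pi_0C/p$ lifts to $C_1\to C_2\to\dots\to C$. This exhibits $C$ as the $p$-completed colimit of the $C_i$, and likewise on $\pi_0$, as one checks modulo $p$. Now take $C'=T$ and pass to the limit.
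\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\paragraph{($K(2)$-local case)}
We show that $\Std(\O_{K(2)})$ is contractible. Consider even periodic $\E_\infty$-rings whose formal group is the universal deformation of a formal group of height two over a finite field. The Goerss--Hopkins--Miller theorem says that the space of $\E_\infty$-maps between two of these is discrete, and is the set of maps on $\pi_0$ equipped with a compatible isomorphism of formal groups; see \cite[\S7]{GH04} or \cite[Th.5.0.2]{Lur18}. Splitting by idempotents extends this to finite products.

By Serre--Tate theory, $L_{K(2)}\O^\top(U)$ and $\O_{K(2)}(V)$ are such products. The standard pair extends uniquely from $R$ to $R^\supers$, so the standard maps between them form a contractible space. Now apply Lemma~\ref{end} with $A=\Sph$.

In particular we obtain a standard map $\O^\top\to\O_{K(2)}\to G$, or equivalently a standard map
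\[\gamma\colon F^\top\to G.\]

\paragraph{($K(1)$-local case)}
The following is proved in \S\ref{sec:K1}.

\begin{prop}\label{K1}
For every prime $p$, the map $\Std(F)\to\Std(G)$ is surjective on $\pi_0$.
\end{prop}

\paragraph{($K(0)$-local case)}
We show that $\Std(X)$ is nonempty and connected for $X=\O_\Q$ and $X=\O_\A$.

The automorphism groups of points of $\M$ have order dividing $24$, so the higher direct images of $\omega^k$ on the $j$-line are killed by $24$. The $j$-line is a union of two affine opens, so $H^s(\M;\omega^k)$ is killed by $24^2$ for $s\geq2$. Compute this cohomology by the \v{C}ech complex $C^\bullet$ of an affine cover. The corresponding complex for $\pi_{2k}X$ is $C^\bullet\otimes\Q$ or $\widehat{C}^\bullet\otimes\Q$, where $\widehat{C}^\bullet=\prod_p(C^\bullet)^\wedge_p$. The exact sequence
\[0\to\mathrm{Ext}(\Q/\Z,H^sC^\bullet)\to H^s\widehat{C}^\bullet\to\Hom(\Q/\Z,H^{s+1}C^\bullet)\to0\]
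shows that $H^s\widehat{C}^\bullet$ is torsion for $s\geq2$. Thus $H^s(\M;\pi_*X)=0$ for $s\geq2$, and so
\[\pi_{2k}X(\M)=H^0(\M;\pi_{2k}X).\]
The same holds for $\O^\top_\Q$.

Let $A$ be the free rational $\E_\infty$-ring on generators of degrees $8$ and $12$, and choose a map $A\to\O^\top_\Q(\M)$ sending them to $c_4$ and $c_6$. We write $\pi_*A=\Q[c_4,c_6]$. The maps $a\colon A\to X(\M)$ which send the generators to $c_4$ and $c_6$ form a single component of
\[\Map(A,X(\M))=\Omega^{\infty+8}X(\M)\times\Omega^{\infty+12}X(\M),\]
and $\Std(X)$ maps into this component. It is enough to check the hypothesis of Lemma~\ref{end} for each such $a$.

Put $B=\O^\top_\Q(U)$ and $T=X(V)$. The stack $\M_\Q$ is open in $[\Spec\Q[c_4,c_6]/\G_m]$, and $\pi_*B$ is the ring of functions on the corresponding $\G_m$-torsor over $U_\Q$. So $\pi_*B$ is \'etale over $\pi_*A$. It follows that
\[\pi_*(B\otimes_AT)=\pi_*B\otimes_{\pi_*A}\pi_*T\]
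is \'etale over $\pi_*T$. As $T$ is even periodic, $B\otimes_AT$ is an \'etale $T$-algebra. By \'etale rigidity, $\Map_A(B,T)=\Map_T(B\otimes_AT,T)$ is the set of graded $\pi_*A$-algebra maps $\pi_*B\to\pi_*T$. An isomorphism of formal groups over a $\Q$-algebra is determined by its derivative. So exactly one of these maps is standard, namely the canonical one.

\paragraph{(Gluing)}
By the $K(2)$-local case, Proposition~\ref{K1}, and the first line of \eqref{fracture}, every $\Std(\O_p)$ is nonempty. Since $\Std(\O_\Q)$ is nonempty and $\Std(\O_\A)$ is connected, the second line of \eqref{fracture} shows that $\Std(\O)$ is nonempty. \qed

\section{One generator and one relation}\label{sec:K1}

Fix a prime $p$. It remains to prove Proposition~\ref{K1}. In this section, tensor products and sums of spectra are $K(1)$-localised, and $\Sph$ is the $K(1)$-local sphere.

We recall two results of McClure and Hopkins; see \cite[Ch.IX]{BMMS86} and \cite{Hop14}. First, $\pi_0$ of a $K(1)$-local $\E_\infty$-ring has a natural operation $\theta$ with $\theta(0)=\theta(1)=0$ and
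\begin{equation}\label{delta}
\begin{aligned}
\theta(a+b)&=\theta(a)+\theta(b)+\tfrac1p\big(a^p+b^p-(a+b)^p\big),\\
\theta(ab)&=a^p\theta(b)+b^p\theta(a)+p\,\theta(a)\theta(b),
\end{aligned}
\end{equation}
where the fraction is read as an integral polynomial. So $\psi(a)=a^p+p\theta(a)$ is a ring map lifting Frobenius. Second, the free $K(1)$-local $\E_\infty$-ring $P\{x\}$ on a class $x$ of degree zero satisfies
\[\pi_*(\KU\otimes P\{x\})=\pi_*\KU[x,\theta x,\theta^2x,\dots]^\wedge_p.\]

\begin{lemma}\label{theta}
The two operations $\theta$ on $\pi_0F^\top(U)=R^\ord=\pi_0F(U)$ are equal.
\end{lemma}

\begin{proof}
Choose $U_0=\Spec R_0$ in $\U$ whose reduction modulo $p$ is connected and contains a supersingular point. Then $R_0/p$ is a Noetherian domain, so it embeds in its $v_1$-adic completion. Hence $R_0^\ord\to R_0^\circ$ is injective modulo $p$, and so injective. This map is induced by both of the $\E_\infty$-maps $\gamma\colon F^\top\to G$ and $F\to G$, which proves the lemma for $U_0$.

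For general $U$, put $\Spec R'=U\times_\M U_0$. A lift of Frobenius extends uniquely along the $p$-completely \'etale map $R_0^\ord\to R'^{\,\ord}$, so the two operations agree on $R'^{\,\ord}$. As $\M_{\F_p}$ is irreducible, $\Spec R'/p\to\Spec R/p$ is an \'etale map of smooth curves with dense image. Therefore $R^\ord\to R'^{\,\ord}$ is injective.
\end{proof}

\paragraph{(Charts)}
We will work on certain stacks $N$ \'etale over $\M$, which we call \emph{charts}. In each case the $p$-completed ordinary locus has the form
\[N^\ord=\Spf D\times BC_2,\]
where $D$ is the $p$-completion of an \'etale $\Z[x]$-algebra $D_0$. The group $C_2$ is generated by the automorphism $-1$ of the curve, and $\omega$ has a generator $u$ over $D$ on which it acts by sign.

For $p=2,3$ the only chart is $N=\M$, with $x=j^{-1}$. Here $D_0=\Z[x]$ for $\M_\Ell$ and $D_0=\Z[x^{\pm1}]$ for $\M_\Ell^\sm$. Indeed, the ordinary locus is given by $j\neq0$, and is a $C_2$-gerbe over $\Spf D$. The curve $w^2+zw=z^3+a$, which has $j^{-1}=-a-432a^2$, provides a section.

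For $p\geq5$, recall that $\M[\frac16]$ is open in $[\Spec\Z[\frac16][c_4,c_6]/\G_m]$. It is covered by the loci $N_1$ and $N_2$ on which $c_4$ and $c_6$, respectively, are invertible. We use three charts:
\begin{itemize}
\item $[\{c_4=1\}/\mu_2]$ with $x=c_6$, a Galois cover of $N_1$ of degree $2$;
\item $[\{c_6=1\}/\mu_2]\times\Spec\Z[\frac16,\zeta_3]$ with $x=c_4$, a Galois cover of $N_2$ of degree $6$;
\item $N_1\cap N_2=[\{c_4=c_6\neq0\}/\mu_2]$ with $x=c_4$.
\end{itemize}
Each is of the form $Y\times BC_2$, with $Y$ affine and \'etale over $\Spec\Z[x]$.

\begin{lemma}\label{homotopy}
Let $N$ be a chart and let $X$ be $F^\top$, $F$ or $G$. Put $D_X=H^0(N;\pi_0X)$, so that $D_{F^\top}=D_F=D$. Then $\pi_0X(N)=D_X$. If $p$ is odd, then $\pi_nX(N)=0$ unless $4$ divides $n$. If $p=2$, then $D_G/2=\F_2(\!(j)\!)$ and $\pi_1X(N)=(D_X/2)\eta$.
\end{lemma}

\begin{proof}
We claim that the descent spectral sequence has
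\[E_2=H^*(C_2;D_X[u^{\pm1}]).\]
This is immediate from the form of the charts, except when $X=G$ and $p\leq3$. In that case let $Y=\Spec S$ classify smooth curves with full level $n$ structure, where $n\in\{3,4\}$ is prime to $p$, and put $\Gamma=\mathrm{GL}_2(\Z/n)$. As $G$ vanishes away from the supersingular locus, $E_2=H^*(\Gamma;\pi_*G(Y))$. The ring $S$ is finite over $\Z[\frac1n][j]$ and the only supersingular invariant is $j=0$, so $S^\supers=S\otimes_{\Z[j]}\Z_p[\![j]\!]$. Hence $[\Spf S^\circ/\Gamma]$ is the base change of $\M^\ord$ along $D\to\Z_p(\!(j)\!)^\wedge_p$. This proves the claim, with $D_G=\Z_p(\!(j)\!)^\wedge_p$.

For odd $p$ we get $E_2=D_X[u^{\pm2}]$, in filtration zero, and we are done.

For $p=2$ we get $E_2=E_3=D_X[u^{\pm2},\eta]/(2\eta)$, where $\eta$ generates $H^1(C_2;\pi_2)$. We may take $\eta$ to be the class detecting the Hopf map. Indeed, that class is the class of the extension $\widetilde{X}^0(\mathbf{CP}^2)=(t)/(t^3)$, on which $-1$ acts by $t\mapsto-t\pm a_1t^2$, and $a_1$ is a unit on the ordinary locus.

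We have $d_3(x)=0$ for $F^\top$ by (J), and so for $G$ by applying $\gamma$. The same then holds for $F$, since $F\to G$ is injective on $E_3$. Now $d_3$ is a derivation with values killed by $2$, and every element of $D_X/2$ has the form $b^2+xc^2$. So $d_3$ vanishes on $D_X$.

Since $\eta^4=0$ in the sphere, the class $\eta^4$ must be a boundary, and it can only be hit by $d_3$ on $(D_X/2)\eta u^2$. Thus $d_3(u^2)$ is a unit multiple of $\eta^3$. As for $\KO$, the $E_4$-page then vanishes in filtrations $s\geq3$, and it consists of $D_X$ in stem $0$ and $(D_X/2)\eta$ in stem $1$.
\end{proof}

\paragraph{(The presentation)}
Fix a chart $N$. Let $P_D$ be the $K(1)$-localisation of the \'etale $P\{x\}$-algebra with $\pi_0=\pi_0P\{x\}\otimes_{\Z[x]}D_0$. By \'etale rigidity, a map from $P_D$ to a $K(1)$-local $\E_\infty$-ring $T$ is a point of $\Omega^\infty T$ together with an extension to $D_0$ of the resulting map $\Z[x]\to\pi_0T$. As $\pi_0P_D$ is derived $p$-complete, the map $D_0\to\pi_0P_D$ extends uniquely to $D$.

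Let $h\in D$ be the value of $\theta$ on $x\in D=\pi_0F^\top(N)$. Define
\[\rho=\theta(x)-h\in\pi_0P_D,\qquad A=P_D\otimes_{P\{y\}}\Sph,\]
where $y$ maps to $\rho$ in $P_D$ and to $0$ in $\Sph$. Choose a map $P_D\to F^\top(N)$ inducing the identity of $D$. It sends $\rho$ to zero, so we may choose an extension $A\to F^\top(N)$.

\begin{lemma}\label{cells}
Let $d_i\in D$ reduce to an $\F_p$-basis of $D/p$. Then $(d_i)\colon\bigoplus_i\Sph\to A$ is an equivalence of spectra.
\end{lemma}

\begin{proof}
Put $x_n=\theta^nx$. Then $\Lambda=\pi_0(\KU\otimes P_D)$ is $D[x_1,x_2,\dots]^\wedge_p$. Let $\Lambda_n=D[x_1,\dots,x_n]^\wedge_p$. The restriction $\psi\colon D\to\Lambda$ is the unique lift of Frobenius with $x\mapsto x^p+px_1$. As $D_0$ is \'etale over $\Z[x]$, such a lift exists with values in $\Lambda_1$, so $\psi(D)\subseteq\Lambda_1$. Therefore $\psi(\Lambda_n)\subseteq\Lambda_{n+1}$, and hence $\theta(\Lambda_n)\subseteq\Lambda_{n+1}$.

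Starting from $\rho=x_1-h$, induction and \eqref{delta} now give $\theta^n\rho\in x_{n+1}+\Lambda_n$. So $\Lambda/p$ is the polynomial $D/p$-algebra on $\rho,\theta\rho,\theta^2\rho,\dots$. This says that the $P\{y\}$-module map $(d_i)\colon\bigoplus_iP\{y\}\to P_D$ is an isomorphism on $K$-homology modulo $p$, hence an equivalence. Now base change along $P\{y\}\to\Sph$.
\end{proof}

For a spectrum $T$ and $b\in\pi_0T$, write $\Omega^\infty_bT$ for the component of $b$ in $\Omega^\infty T$.

\begin{lemma}\label{fibre}
For $X=F$ and $X=G$ there is a fibre sequence
\[\Std_N(X)\longrightarrow\Omega^\infty_xX(N)\xrightarrow{\ \rho\ }\Omega^\infty_0X(N),\]
with fibre taken over $0$, which is natural for the map $F\to G$.
\end{lemma}

\begin{proof}
The maps $P_D\to X(N)$ which induce the canonical map $D\to D_X$ form the space $\Omega^\infty_xX(N)$. Evaluation at $\rho$ takes this space to $\Omega^\infty_0X(N)$, since $\theta(x)=h$ in $D_X$ by Lemma~\ref{theta}. The fibre over $0$ is the space of maps $a\colon A\to X(N)$ which are canonical on $D$, and $\Std_N(X)$ maps to it by restriction. It is enough to check the hypothesis of Lemma~\ref{end} for each such $a$.

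Put $B=F^\top(U)$ and $T=X(V)$, where $U=\Spec R$. Since $\O^\top(U)$ is Landweber exact, $B\otimes T$ is even periodic, and its $\pi_0$ is the $p$-completion of the ring $I$ which classifies isomorphisms between $\widehat{E}$ and $\widehat{\G}_T$ over $R\otimes\pi_0T$. The ring $I$ is flat over $\pi_0T$.

Isomorphisms between two formal groups of height exactly one over an $\F_p$-algebra are classified by a sequential colimit of finite \'etale algebras; see \cite{Laz55} or \cite[Lecture 14]{Lur10}. So $I/p$ is a sequential colimit of \'etale algebras over $R^\ord/p\otimes\pi_0T/p$. As $R^\ord/p$ is \'etale over $D/p$, the same is true over $D/p\otimes\pi_0T/p$. By Lemma~\ref{cells}, $A\otimes T$ is even periodic and $p$-torsion-free, and this last ring is $\pi_0(A\otimes T)/p$.

In particular $I/p$ is flat over $\pi_0(A\otimes T)/p$. The K\"unneth spectral sequence modulo $p$ for
\[C=B\otimes_AT=(B\otimes T)\otimes_{A\otimes T}T\]
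therefore collapses. It shows that $C$ is even periodic and $p$-torsion-free, with
\[\pi_0C=\big(I^\wedge_p\otimes_{D\otimes\pi_0T}\pi_0T\big)^\wedge_p,\]
and that Lemma~\ref{indetale} applies to $T\to C$. Hence $\Map_A(B,T)=\Map_T(C,T)$ is discrete. It is the set of those pairs $(g,\alpha)$ for which the extension $R^\ord\to\pi_0T$ of $g$ is $D$-linear. The standard pair is one of these, so there is exactly one standard $A$-algebra map $B\to T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{K1} for odd $p$]
Let $X$ be $F$ or $G$. We show that $\Std(X)$ is nonempty and connected. On a chart $N$, the total space and base in Lemma~\ref{fibre} are $3$-connected by Lemma~\ref{homotopy}. So $\Std_N(X)$ is simply connected, and its homotopy groups are $\Z_{(p)}$-modules. This settles $p=3$.

Let $p\geq5$. If a group of order prime to $p$ acts on such a space, its higher cohomology with coefficients in the homotopy groups vanishes. So the homotopy fixed point space is again nonempty and simply connected. By Galois descent, $\Std_{N_1}(X)$ and $\Std_{N_2}(X)$ are therefore nonempty and simply connected. As $X$ vanishes over $\M[\frac1p]$, we have
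\[\Std(X)\simeq\Std_{N_1}(X)\times_{\Std_{N_1\cap N_2}(X)}\Std_{N_2}(X).\]
A pullback of nonempty connected spaces over a simply connected one is nonempty and connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{K1} for $p=2$]
Here $N=\M$. By Lemma~\ref{fibre}, $\Std(F)$ is the fibre of a map of connected spaces, so it is nonempty. Choose a base point in it, and use its image as base point in $\Std(G)$. Then, compatibly for $X=F$ and $X=G$,
\[\pi_0\Std(X)=\operatorname{coker}\big(\rho_*\colon\pi_1X(\M)\to\pi_1X(\M)\big).\]

We compute $\rho_*$ by evaluating $\rho$ on the $K(1)$-local $\E_\infty$-ring $X(\M)^{S^1}$. By Lemma~\ref{homotopy}, its $\pi_0$ is the square-zero extension $D_X\oplus(D_X/2)e$, where $e$ corresponds to $\eta$. The class $e$ comes from $\Sph^{S^1}$, so $\theta(e)$ comes from $\pi_1\Sph$. The fibre sequence $\Sph\to\KO^\wedge_2\to\KO^\wedge_2$ shows that $\pi_0\Sph=\Z_2\oplus\Z/2$ and $\pi_1\Sph=\eta\cdot\pi_0\Sph$. As $D$ is torsion-free, it follows that $\theta(e)=\varepsilon e$ for some $\varepsilon\in\F_2$, the same for $F$ and $G$.

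For $c\in D_X$, the formulae \eqref{delta} give
\[\theta(x+ce)=h+(\varepsilon c^2+xc)e.\]
The lift $D\to D_X\oplus(D_X/2)e$ which sends $x$ to $x+ce$ sends $h$ to $h+h'ce$, where $h'=dh/dx$. Thus $\rho_*$ is the map
\[D_X/2\to D_X/2,\qquad c\mapsto\varepsilon c^2+\lambda c,\qquad\text{where }\lambda=x+h'\in D/2.\]
A derivative in characteristic $2$ contains only even powers of $x$, so $\lambda\neq0$.

We must show that every $b\in D_G/2=\F_2(\!(j)\!)$ lies in $D/2+\rho_*(D_G/2)$. Let $v$ be the $j$-adic valuation. After subtracting an element of $D/2$, we can assume $v(b)>2v(\lambda)$. For $\M_\Ell$ this is because $D/2=\F_2[j^{-1}]$, so that $v(\lambda)\leq0$ and we can arrange $v(b)\geq1$. For $\M^\sm_\Ell$ it is because $D/2=\F_2[j^{\pm1}]$ is dense. Then
\[c\mapsto\lambda^{-1}(b+\varepsilon c^2)\]
is a contraction of the complete metric space $\{c: v(c)>v(\lambda)\}$, and its fixed point satisfies $\rho_*(c)=b$.
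\end{proof}

This completes the proofs of Theorem~\ref{main} and Theorem~\ref{tha}.

\begin{remark}
For $\M_\Ell$ at $p=2$, the space $\Std(F)$ is not connected. Indeed, $\lambda$ has positive degree in $x$, so the map $c\mapsto\varepsilon c^2+\lambda c$ on $\F_2[x]$ misses $1$ if $\varepsilon=0$, and misses all polynomials of large odd degree if $\varepsilon=1$. So a $K(1)$-local comparison map is not determined by its effect in homotopy commutative rings. This is why we claim discreteness of $K(1)$-local mapping spaces only relative to $A$, rather than absolutely as in the June 2021 version of \cite{Dav21}, and why we choose the $K(1)$-local map after the $K(2)$-local one.
\end{remark}

\end{document}
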